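\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Bound States at the Brink]{Bound States at the Brink: A Spectral Characterization and Exact Tests for Critical Potentials}
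\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a Schr\"odinger operator to have a ground state, with no decay or sign condition on the potential. The bottom of the spectrum is an eigenvalue if and only if space can be exhausted by bounded sets so that the total gain in ground state energy, measured at each step in units of the spectral gap, is finite. Under a Hardy type bound at infinity this becomes the test $\int^\infty R\lambda_1(R)\,dR<\infty$ for the Dirichlet eigenvalues of balls. A version of this test holds for fermions, magnetic fields, many-body systems and excited states. For potentials which are nearly scale invariant at infinity we obtain an explicit necessary and sufficient series. In particular, we decide the existence of a zero energy ground state for every critical potential in $L^{d/2}(\R^d)$, $d\ge3$, including the critical dimension four.
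\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the binding energy of a quantum system is tuned to zero, its ground state either stays normalizable or spreads out and leaves a resonance behind. This paper is about deciding between these alternatives, first of all for
\begin{equation}\label{eq:H}
H=-\Delta+V\qquad\text{on }L^2(\R^d).
\end{equation}

For short range potentials the answer is classical \cite{JK,KS}. The ground state is lost if $d\le4$ and survives if $d\ge5$. Potentials in the Lorentz space $L^{d/2,1}$ are treated in \cite{Gra}, and many-body thresholds in \cite{BBV,SW}. A repulsive tail can change the answer, and for $d=3$ the borderline tail $\frac34|x|^{-2}$ was identified in \cite{BY,GG}. The sharpest results of this kind are due to Hundertmark, Jex and Lange \cite{HJL}. With $\ln_k$ the iterated logarithms, they compare $V$ near infinity with
\begin{equation}\label{eq:HJL}
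\frac{d(4-d)}{4|x|^2}+\frac1{|x|^2}\sum_{j=1}^m\prod_{k=1}^j\frac1{\ln_k|x|}
+\frac{\epsilon}{|x|^2}\prod_{k=1}^m\frac1{\ln_k|x|}\,.
\end{equation}
There is no zero energy ground state if $V$ lies below \eqref{eq:HJL} with $\epsilon=0$. There is one if $V$ is critical and lies above \eqref{eq:HJL} with some $\epsilon>0$. Jex \cite{Jex} extended this to moments of the ground state.

Each of these conditions is sufficient, but they are not exhaustive. They are silent about tails which cross \eqref{eq:HJL} because they oscillate or depend on the direction. Moreover, as pointed out in \cite{HJL}, the non-existence proof needs a positive ground state and so excludes fermions. The equivalent conditions known to us are phrased in terms of the infinite system, through the large time limit of the heat kernel \cite{Pin} or the linear onset of the binding energy \cite{Sim}.

We prove three criteria, each of them both necessary and sufficient. The first covers every potential admitted in \cite{HJL} and uses only the two lowest eigenvalues on bounded sets. The second uses balls and needs no positivity. The third is an explicit series built from the potential.

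\begin{assumption}\label{ass}
The potential $V\in L^1_{loc}(\R^d)$ is real, and $V_-$ is form bounded with respect to $-\Delta+V_+$ with relative bound less than one.
\end{assumption}

The class of \cite{HJL} consists of those $V$ which in addition lie in the local Kato class $K_{d,loc}$, recalled in Section \ref{sec:prep}. For a bounded open set $\Omega\neq\emptyset$ let $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots$ be the Dirichlet eigenvalues of $H$ in $\Omega$. An \emph{exhaustion} is an increasing sequence of such sets with union $\R^d$.

\begin{theorem}[Characterization of ground states]\label{thm:char}
Let $V\in K_{d,loc}$ satisfy Assumption \ref{ass}. Then $\inf\sigma(H)$ is an eigenvalue of $H$ if and only if there is an exhaustion $(\Omega_k)$ with
\begin{equation}\label{eq:series}
\sum_k\frac{\lambda_1(\Omega_k)-\lambda_1(\Omega_{k+1})}{\lambda_2(\Omega_{k+1})-\lambda_1(\Omega_{k+1})}<\infty .
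\end{equation}
\end{theorem}

A term with vanishing denominator counts as $+\infty$.

\begin{remark}
The finite volume gap may close at any speed. What matters is how this speed compares with the convergence of the energy. For radial $V$ the $\Omega_k$ can be taken to be balls, see Remark \ref{rem:radial}. In general our proof adapts them to the potential, so to \emph{exclude} a bound state in practice one should use the tests below.
\end{remark}

The second criterion holds for a much larger class of operators.

\begin{assumption}\label{ass:gen}
Let $A\in L^2_{loc}(\R^d;\R^d)$ and let $V\in L^1_{loc}$ take values in the Hermitian $N\times N$ matrices. Let $V_-$ be form bounded with respect to $(-i\nabla-A)^2+V_+$ with relative bound less than one. Let $\calH\ne\{0\}$ be a closed subspace of $L^2(\R^d;\mathbb C^N)$ which reduces $(-i\nabla-A)^2+V$ and is invariant under multiplication by bounded radial functions. Then $H$ denotes the restriction of this operator to $\calH$.
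\end{assumption}

Examples are atoms and molecules with spin and Fermi statistics, with the energy counted from the ionization threshold. We write $\lambda_j(R)$ for the Dirichlet eigenvalues of $H$ in $B_R=\{|x|<R\}$. Eigenvalues are always counted with multiplicity.

\begin{theorem}[Test on balls]\label{thm:balls}
Let $H$ be as in Assumption \ref{ass:gen} and suppose that for some $m\in\N$
\begin{equation}\label{eq:gap}
\liminf_{R\to\infty}R^2\lambda_{m+1}(R)>0 .
\end{equation}
Then the negative spectrum of $H$ consists of $n\le m$ eigenvalues, and $\dim\ker H\le m-n$. If $n<m$, then
\begin{equation}\label{eq:test}
\dim\ker H=m-n\quad\Longleftrightarrow\quad\int^\infty R\,\lambda_m(R)\,dR<\infty .
\end{equation}
In this case let $\rho=\sum_i|\psi_i|^2$ for an orthonormal basis $(\psi_i)$ of $\ker H$. There are $c,C>0$ such that for large $R$
\begin{equation}\label{eq:tail}
c\int_{|x|>4R}\rho\,dx-Ce^{-cR}\le\int_R^\infty r\lambda_m(r)\,dr\le C\int_{|x|>R/2}\rho\,dx+Ce^{-cR}.
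\end{equation}
\end{theorem}

\begin{remark}
Under a Hardy type bound at infinity, \eqref{eq:gap} holds whenever $H$ has at most $m$ bound states after a weak local attraction is added, see Lemma \ref{lem:gap}. So when a single level sits at the threshold, \eqref{eq:test} decides whether it is a bound state or a resonance. When there are several, it decides whether all of them are bound states. By \eqref{eq:tail}, $\int|x|^p\rho\,dx$ is finite for a given $p>0$ exactly when $\int^\infty R^{1+p}\lambda_m(R)\,dR$ is.
\end{remark}

For the operator \eqref{eq:H} a single eigenvalue is enough.

\begin{corollary}\label{cor:balls}
Let $V\in K_{d,loc}$ satisfy Assumption \ref{ass}, let $H\ge0$, and suppose that $V(x)\ge-\frac{(d-2)^2}{4|x|^2}$ for large $|x|$. Then zero is an eigenvalue of $H$ if and only if
$\int^\infty R\,\lambda_1(R)\,dR<\infty$.
\end{corollary}

No upper bound on $V$ is required. The lower bound cannot simply be dropped, see Example \ref{ex:traps}. The closest earlier work we know is by Carron, Chen and Xiong \cite{CCX}, on the Laplacian of a complete manifold. They relate $R^2\lambda_1(R)$ to hyperbolicity and volume growth. They also observe that finite volume forces fast decay of $\lambda_1(R)$ and that the converse fails in general.

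We turn to conditions on the potential itself. The following notion is implied by the one used in \cite{HJL}. It is clearly necessary for a zero energy ground state.

\begin{definition}\label{def:crit}
The potential $V$ is \emph{critical} if $H\ge0$ and there is a ball $B$ such that $H-\delta\ind_B$ has negative spectrum for every $\delta>0$.
\end{definition}

Let $d\ge2$, $\kappa=(d-2)/2$ and $A_k=\{e^k<|x|<e^{k+1}\}$. We write $x=e^t\theta$ with $\theta$ in the unit sphere $\Sph$, which carries the surface measure $d\theta$.

\begin{definition}\label{def:tail}
An \emph{admissible tail} is a real function
\[
V_0(x)=\frac{a(t,\theta)}{|x|^2}+W(x),\qquad t\ge t_0\in\N,
\]
with the following two properties.

a) The map $t\mapsto a(t,\cdot)\in L^\infty(\Sph)$ is bounded and $C^1$, and $\int^\infty\|\partial_ta\|_\infty^2\,dt<\infty$. The lowest eigenvalue of $-\Delta_\Sph+\kappa^2+a(t,\cdot)$ equals $\nu(t)^2$, where $\inf_t\nu(t)>0$. We denote its positive normalized eigenfunction by $\phi(t,\cdot)$.

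b) The function $W$ is integrable on each $A_k$, and there are $\omega_k\ge0$ with $\sum_k\omega_k^2<\infty$ such that for all Lipschitz functions $u$
\[
\Big|\int_{A_k}W|u|^2\,dx\Big|\le\omega_k\int_{A_k}\Big(|\nabla u|^2+\frac{|u|^2}{|x|^2}\Big)dx .
\]
For such a tail and integers $n\ge t_0$ we set
\begin{equation}\label{eq:Mn}
M_n=e^{2n-S_n},\qquad
S_n=2\int_{t_0}^n\nu(t)\,dt+\int_{e^{t_0}<|x|<e^n}\frac{W\phi^2}{\nu\,|x|^{d-2}}\,dx .
\end{equation}
\end{definition}

\begin{theorem}[Absence of a zero energy ground state]\label{thm:abs}
Let $V$ satisfy Assumption \ref{ass}, let $H\ge0$, and let $V\le V_0$ near infinity for an admissible tail $V_0$. Then any zero energy ground state obeys $\int_{A_n}|\psi|^2dx\ge cM_n$ for some $c>0$ and all large $n$. In particular, zero is not an eigenvalue if $\sum_nM_n=\infty$.
\end{theorem}

\begin{theorem}[Existence of a zero energy ground state]\label{thm:ex}
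Let $V$ satisfy Assumption \ref{ass} and be critical, and let $V\ge V_0$ near infinity for an admissible tail $V_0$. If $\sum_nM_n<\infty$, then zero is an eigenvalue, and the ground state obeys $\int_{A_n}|\psi|^2dx\le CM_n$.
\end{theorem}

The same series appears in both theorems. Hence \emph{a critical potential with an admissible tail has a zero energy ground state if and only if $\sum_nM_n<\infty$.} For the scale invariant class $L^{d/2}$ the answer is as follows.

\begin{corollary}\label{cor:Lp}
Let $d\ge3$ and let $V\in L^{d/2}(\R^d)$ be critical. Zero is never an eigenvalue if $d=3$, and always an eigenvalue if $d\ge5$. If $d=4$, it is an eigenvalue if and only if
\begin{equation}\label{eq:four}
\int_1^\infty\exp\Big(-\frac1{2\pi^2}\int_{1<|x|<r}\frac{V(x)}{|x|^2}\,dx\Big)\frac{dr}r<\infty .
\end{equation}
\end{corollary}

The point here is the case $d=4$. The other dimensions are away from the borderline and are included for completeness.

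\begin{remark}
The tails \eqref{eq:HJL} are admissible. For $m\ge1$ one has $\nu=1$ and $\omega_k=O(1/k)$. With $\ln_0n=n$, the number $M_n$ is comparable to
$(\ln_{m-1}n)^{-\epsilon}\prod_{j=0}^{m-1}(\ln_jn)^{-1}$.
So the hierarchy of \cite{HJL} consists of Bertrand's convergence tests applied to the single series $\sum M_n$. The bounds on the shells give the moment criteria of \cite{Jex} in the same way.

Many tails which \eqref{eq:HJL} cannot decide are now covered. A critical potential with tail $\frac{d(4-d)}{4|x|^2}+\frac{b(\theta)}{|x|^2\ln|x|}$, $b$ bounded, binds exactly when the mean of $b$ exceeds one. Adding $|x|^{-\beta}\sin|x|$ with $\beta>1$ to the tail does not change this condition, since an integration by parts shows that this term has summable $\omega_k$. The exponent two in $\sum\omega_k^2<\infty$ cannot be increased, see Example \ref{ex:sharp}. For $d=1$ the proofs apply to each half-line, and both series have to converge.
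\end{remark}

\begin{remark}
For ordinary differential equations, formulas like \eqref{eq:Mn} go back to Hartman and Wintner \cite{HW}. Asymptotic formulas for elliptic equations with an explicit first order term and a quadratic error are due to Kozlov and Maz'ya, see for example \cite{KM}. Our proof is variational, and this is what allows one-sided comparisons with singular potentials.
\end{remark}

Section \ref{sec:prep} collects the tools. Theorem \ref{thm:char} is proved in Section \ref{sec:char}. There we run the heat flow in a growing domain and use Temple's inequality to bound the loss of norm. In Section \ref{sec:balls} positivity is replaced by an iteration over length scales, which gives Theorem \ref{thm:balls}. Theorems \ref{thm:abs} and \ref{thm:ex} are proved in Sections \ref{sec:abs} and \ref{sec:ex}. The appendix contains the two examples.

\section{Definitions and preparations}\label{sec:prep}

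The letters $c,C$ denote positive constants which may change from line to line. We write $q$ for the closed form of $H$ and $\calQ$ for its domain. Under either of our assumptions, a bounded real Lipschitz function $F$, radial in the case of Assumption \ref{ass:gen}, maps $\calQ$ into itself and satisfies the localization formula
\begin{equation}\label{eq:IMS}
q(Fu)=\re q(F^2u,u)+\big\||\nabla F|u\big\|^2 .
\end{equation}
We let $\chi_R$ be the radial function which equals $1$ on $B_{R/2}$, vanishes outside $B_R$, and is linear in $|x|$ in between. Then $\chi_Ru\to u$ in $\calQ$ as $R\to\infty$.

In the rest of this section $V$ satisfies Assumption \ref{ass}. Then $\calQ=H^1(\R^d)\cap\mathcal D(\sqrt{V_+})$, the form norm dominates the $H^1$ norm, and $C_0^\infty(\R^d)$ is a form core \cite{CFKS}. The Dirichlet operator $H_\Omega$ has form domain $\calQ\cap H^1_0(\Omega)$, with core $C_0^\infty(\Omega)$. Thus $\lambda_1(\Omega_k)$ decreases to $\inf\sigma(H)$ along every exhaustion. We also use the standard domination property \cite[Chapters 2 and 4]{Ouh}
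\begin{equation}\label{eq:dom}
0\le e^{-sH_\Omega}f\le e^{-sH}f\qquad\text{for }0\le f\in L^2(\Omega),\ s\ge0 .
\end{equation}
If $h\in H^1_{loc}(U)$ is continuous and positive on an open set $U$, the product rule gives Jacobi's identity
\begin{equation}\label{eq:Jacobi}
q(u)=\int h^2|\nabla(u/h)|^2dx+q(|u|^2/h,\,h),\qquad u\in C_0^\infty(U).
\end{equation}
The following familiar variant does not need continuity.

\begin{lemma}\label{lem:gsr}
Let $H\ge0$, $0\ne u\in\ker H$ and $\psi=|u|$. Then $H\psi=0$, $\psi>0$ almost everywhere, $\ln\psi\in H^1_{loc}$, and for real Lipschitz functions $\zeta$ of compact support
\begin{equation}\label{eq:gsr}
q(\zeta)=\int|\nabla\zeta-\zeta\nabla\ln\psi|^2dx .
\end{equation}
\end{lemma}

\begin{proof}
Since $0\le q(\psi)\le q(u)=0$, we have $H\psi=0$. For $0<\veps\le1$ put $h_\veps=\ln(\psi+\veps)$. Testing the equation with $\zeta^2/(\psi+\veps)\in\calQ$ gives
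\[
\int|\nabla\zeta-\zeta\nabla h_\veps|^2dx=\int\Big(|\nabla\zeta|^2+V\zeta^2\frac{\psi}{\psi+\veps}\Big)dx .
\]
Hence $\nabla h_\veps$ is bounded in $L^2_{loc}$. The $h_\veps$ are uniformly bounded on some set of positive measure, so by Poincar\'e's inequality they are bounded in $H^1_{loc}$. It follows that $\psi>0$ almost everywhere and $\ln\psi\in H^1_{loc}$. Since $\nabla h_\veps=\frac\psi{\psi+\veps}\nabla\ln\psi$, dominated convergence yields \eqref{eq:gsr}.
\end{proof}

In particular, a ground state never has compact support. Therefore
\begin{equation}\label{eq:strict}
\lambda_1(\Omega)>\inf\sigma(H)\qquad\text{for every bounded open }\Omega .
\end{equation}
Applying the lemma to the positive and negative parts of a real ground state shows that it has one sign. So the ground state is unique up to a factor.

Let $\Gamma$ be the fundamental solution of $\Delta$. A function $F\in L^1_{loc}$ belongs to $K_{d,loc}$ if for every ball $B$
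\[
\lim_{r\to0}\sup_x\int_{B\cap\{|x-y|<r\}}|\Gamma(x-y)F(y)|\,dy=0 .
\]
For $V\in K_{d,loc}$, weak solutions of $(-\Delta+V-E)h=0$ are continuous, and the nonnegative ones satisfy Harnack's inequality, uniformly for bounded $E$ \cite{AS}.

\begin{lemma}\label{lem:equi}
A locally uniformly bounded family of functions $g$ with $|\Delta g|\le F$ for a fixed $F\in K_{d,loc}$ is locally equicontinuous.
\end{lemma}

\begin{proof}
Fix a ball $B$. Split $\Gamma$ with a smooth cutoff into a continuous kernel and a kernel supported in $B_r$. The contribution of the second kernel to $\Gamma*(\ind_B\Delta g)$ is uniformly small for small $r$. Hence these convolutions are uniformly bounded and equicontinuous on $B$. The differences $g-\Gamma*(\ind_B\Delta g)$ are harmonic and uniformly bounded in $B$, hence locally equicontinuous there.
\end{proof}

The next inequality is a version of one due to Pinchover and Tintarev \cite{PT}.

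\begin{lemma}\label{lem:PT}
Let $V\in K_{d,loc}$ and $H\ge0$. For every ball $B$ there is a constant $C$ such that
\[
\int_B|u|^2dx\le C\Big(q(u)+\Big|\int_Bu\,dx\Big|^2\Big),\qquad u\in\calQ .
\]
\end{lemma}

\begin{proof}
It suffices to take $u\in C_0^\infty(B_R)$ with $R$ large. Let $h$ be the positive Dirichlet ground state of $B_R$, normalized by $\inf_Bh=1$. By Harnack's inequality $h\le C$ on $B$, uniformly in $R$. Since $\lambda_1(B_R)\ge0$, \eqref{eq:Jacobi} and Poincar\'e's inequality give a number $z$ with $\|u-zh\|^2_{L^2(B)}\le Cq(u)$. Integrating $u-zh$ over $B$ shows that $|z|^2\le C(q(u)+|\int_Bu|^2)$. The claim follows.
\end{proof}

\section{Proof of the characterization}\label{sec:char}

In this section we normalize $\inf\sigma(H)=0$. The first lemma bounds the loss of norm incurred when the heat flow is used to lower the energy of a state.

\begin{lemma}\label{lem:cool}
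Let $0<\alpha<\beta$ and let $K$ be self-adjoint with spectrum in $\{\alpha\}\cup[\beta,\infty)$. Let $f$ be a unit vector in its form domain, and let $r(s)$ be the Rayleigh quotient of $e^{-sK}f$. If $r(0)\le\beta/2$, there is a finite $s\ge0$ with
\[
r(s)\le2\alpha\qquad\text{and}\qquad\|e^{-sK}f\|\ge\exp\Big(-\frac2\beta\big(r(0)-2\alpha\big)_+\Big).
\]
\end{lemma}

\begin{proof}
If $r(0)\le2\alpha$, take $s=0$. In general $r$ is continuous on $[0,\infty)$. With $f_s=e^{-sK}f/\|e^{-sK}f\|$ we have, for $s>0$,
\[
\frac d{ds}\ln\|e^{-sK}f\|=-r,\qquad r'=-2\big(\|Kf_s\|^2-r^2\big)\le0 .
\]
From $(K-\alpha)(K-\beta)\ge0$ we get Temple's inequality $\|Kf_s\|^2-r^2\ge(r-\alpha)(\beta-r)$. Thus $-r'\ge\beta r/2$ as long as $2\alpha\le r\le\beta/2$. So $r$ reaches $2\alpha$ at a finite time $s$, and $\int_0^sr\le\frac2\beta(r(0)-2\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}, sufficiency]
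Put $\alpha_k=\lambda_1(\Omega_k)$ and $\beta_k=\lambda_2(\Omega_k)$. Both sequences are nonincreasing, $\alpha_k>0$ by \eqref{eq:strict}, and $\alpha_k\to0$. By \eqref{eq:series},
\[
\sigma_k:=\sum_{j\ge k}\frac{\alpha_j-\alpha_{j+1}}{\beta_{j+1}}\longrightarrow0,
\]
and monotonicity of $\beta_j$ gives $\alpha_k/\beta_{k+1}\le\sigma_k$. Fix $n$ with $\sigma_n\le1/4$. Then $2\alpha_k\le\beta_{k+1}/2$ for all $k\ge n$.

Let $f_n\ge0$ be a normalized ground state of $H_{\Omega_n}$. For $k\ge n$ we construct unit vectors $f_k\ge0$ in the form domain of $H_{\Omega_k}$ and times $t_k\ge0$ such that
\begin{equation}\label{eq:ind}
q(f_k)\le2\alpha_k,\qquad e^{-t_kH}f_n\ge e^{-4(\sigma_n-\sigma_k)}f_k .
\end{equation}
Start with $t_n=0$. Given $f_k$, apply Lemma \ref{lem:cool} to it with $K=H_{\Omega_{k+1}}$. This gives a time $s$ for which $f_{k+1}=e^{-sK}f_k/\|e^{-sK}f_k\|$ has energy at most $2\alpha_{k+1}$, while
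\[
\|e^{-sK}f_k\|\ge\exp\big(-4(\alpha_k-\alpha_{k+1})/\beta_{k+1}\big)=e^{-4(\sigma_k-\sigma_{k+1})}.
\]
By \eqref{eq:dom} we have $e^{-sH}f_k\ge e^{-4(\sigma_k-\sigma_{k+1})}f_{k+1}$. Since $e^{-sH}$ preserves positivity, \eqref{eq:ind} holds for $k+1$ with $t_{k+1}=t_k+s$.

For fixed $t>0$, contractivity of the semigroup, \eqref{eq:ind} and Jensen's inequality give
\[
\|e^{-tH}f_n\|\ge\|e^{-tH}e^{-t_kH}f_n\|\ge e^{-4\sigma_n}\la f_k,e^{-tH}f_k\ra\ge e^{-4\sigma_n-2t\alpha_k}.
\]
Let $k\to\infty$ and then $t\to\infty$. By the spectral theorem, the projection of $f_n$ onto $\ker H$ has norm at least $e^{-4\sigma_n}$. So $\ker H\neq\{0\}$.
\end{proof}

\begin{remark}
This half of the proof does not use the Kato condition. It applies to any positivity preserving semigroup and any increasing family of restrictions with the property \eqref{eq:dom} whose ground state energies converge to the bottom of the spectrum.
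\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:char}, necessity]
Let $\psi$ be the normalized ground state, which is continuous and strictly positive. Let $B$ be the unit ball and $K=H+\ind_B$. Then $K\ge0$, $\ker K=\{0\}$ and $K\psi=\ind_B\psi$. For $0<s\le1$ define
\[
g_s=s(K+s)^{-1}\psi=\psi-(K+s)^{-1}\ind_B\psi .
\]
Since $e^{-tK}$ preserves positivity, $0\le g_s\le\psi$ and $g_s$ decreases as $s$ decreases. Since $\ker K=\{0\}$, we have $g_s\to0$ in $L^2$ as $s\to0$. Moreover $\Delta g_s=(V+\ind_B+s)g_s-s\psi$, so $|\Delta g_s|\le(|V|+3)\psi$. By Lemma \ref{lem:equi} the $g_s$ are continuous and tend to zero locally uniformly. Hence the open sets
\[
U_s=\{g_s<\psi/2\}
\]
increase to $\R^d$ as $s\downarrow0$.

We first bound the second eigenvalue. On $U_s$ the function $h=g_s+\psi/2$ satisfies
\[
Kh\ge s(\psi-g_s)\ge s\psi/2\ge sh/2 .
\]
Jacobi's identity for $K$ and Lemma \ref{lem:PT} give, for $u\in C_0^\infty(U_s)$,
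\[
\frac s2\|u\|^2\le q(u)+\int_B|u|^2dx\le C\Big(q(u)+\Big|\int_Bu\,dx\Big|^2\Big).
\]
By the min-max principle there is $c>0$, independent of $s$, with
\begin{equation}\label{eq:l2}
\lambda_2(\Omega)\ge cs\qquad\text{for all bounded open }\Omega\subset U_s .
\end{equation}

For the first eigenvalue let $v=\psi/3-g_s$. The support of $v_+$ lies in $U_s$, and $\|v_+\|\ge1/4$ for small $s$. Using $q\ge0$ and $H\psi=0$ we find
\[
q(v_+)\le q(v_+)+q(v_-)=q(v)=q(g_s)\le\la g_s,Kg_s\ra=s\,\tau(s),
\]
where $\tau(s)=\la\psi,sK(K+s)^{-2}\psi\ra>0$. The trial functions $\chi_{R/2}v_+$ show that
\begin{equation}\label{eq:l1}
\lambda_1(U_s\cap B_R)\le17\,s\,\tau(s)
\end{equation}
for small $s$ and all sufficiently large $R$, depending on $s$. For every $y>0$,
\[
\sum_{k\ge0}\frac{2^{-k}y}{(y+2^{-k})^2}\le\sum_{k\ge0}\min\big\{2^ky,(2^ky)^{-1}\big\}\le4 .
\]
So $\sum_k\tau(2^{-k})\le4$ by the spectral theorem.

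Now let $\Omega_k=U_{2^{-k}}\cap B_{R_k}$, where $R_k\uparrow\infty$ so fast that \eqref{eq:l1} holds. By \eqref{eq:l2} and \eqref{eq:l1} the ratios $\lambda_1(\Omega_k)/\lambda_2(\Omega_{k+1})$ are summable. In particular $\lambda_1(\Omega_{k+1})\le\lambda_2(\Omega_{k+1})/2$ for large $k$. After discarding finitely many sets we obtain \eqref{eq:series}.
\end{proof}

\begin{remark}\label{rem:radial}
If $V$ is radial, so is $U_s$. Its component containing the origin is then a ball or all of $\R^d$, and these components also increase to $\R^d$. Restricting $v_+$ to this component does not increase $q$, because $q\ge0$ and the two pieces have disjoint supports. So the proof yields an exhaustion by balls.
\end{remark}

\section{Proof of the test on balls}\label{sec:balls}

In this section $H$ is as in Assumption \ref{ass:gen}. Let $\calQ_R$ consist of the $u\in\calQ$ which vanish outside $B_R$, so that $\lambda_j(R)$ are the min-max values of $q$ on $\calQ_R$. This space is compactly embedded in $L^2$. Indeed, on a bounded subset the diamagnetic inequality bounds $|u|$ in $H^1$, hence $u$ in $L^p$ for some $p>2$, and $\nabla u$ is bounded in $L^1$. We will also use that orthogonal projections $P,P'$ of equal finite rank satisfy $\|P-P'\|=\|(1-P')P\|$.

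\begin{proof}[Proof of Theorem \ref{thm:balls}]
\emph{Step 1: the negative eigenvalues.}
The union of the $\calQ_R$ is dense in $\calQ$. So by \eqref{eq:gap} the projection $\Pi=\ind_{(-\infty,0)}(H)$ has rank $n\le m$. By the min-max principle, $\lambda_{n+1}(R)\ge0$ for all $R$. Let $E_1\le\dots\le E_n<0$ be the negative eigenvalues and $\varphi_j$ orthonormal eigenfunctions. If $n=0$, all terms involving them are to be omitted.

The $\varphi_j$ decay exponentially in the $L^2$ sense, by Agmon's argument \cite{Agm}. Namely, $q(u)\ge E_1\|\Pi u\|^2\ge\frac12E_n\|u\|^2$ if $u$ vanishes on a large ball $B_{R/2}$. Then \eqref{eq:IMS} with $F=(1-\chi_R)\exp(\frac12|E_n|^{1/2}\min\{|x|,L\})$ bounds $\|F\varphi_j\|$ uniformly in $L$.

Let $u$ be a unit vector in the span of the eigenfunctions with eigenvalues at most $E$, where $E_1\le E\le0$. Then $(H-E)u\in\ran\Pi$ and $\la u,(H-E)u\ra\le0$. Hence \eqref{eq:IMS} gives
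\begin{equation}\label{eq:trial}
q(\chi_Ru)-E\|\chi_Ru\|^2\le\frac4{R^2}\int_{R/2<|x|<R}|u|^2dx+Ce^{-cR}.
\end{equation}
With $E=E_j$ this shows that $0\le\lambda_j(R)-E_j\le Ce^{-cR}$ for $j\le n$ and large $R$.

Let $\Pi_k$ project onto the first $n$ Dirichlet eigenfunctions of $B_{2^k}$. Summing the inequality $q(u)\ge\sum_jE_j|\la\varphi_j,u\ra|^2$ over these eigenfunctions gives
\[
\sum_{j\le n}|E_j|\,\|(1-\Pi_k)\varphi_j\|^2\le\sum_{j\le n}\big(\lambda_j(2^k)-E_j\big).
\]
Therefore
\begin{equation}\label{eq:Pi}
\|\Pi_k-\Pi\|\le Ce^{-c2^k}.
\end{equation}

\emph{Step 2: from bound states to the integral.}
Let $\psi_1,\dots,\psi_l\in\ker H$ be orthonormal, $l\ge1$, and $\rho=\sum_i|\psi_i|^2$. From \eqref{eq:trial} with $E=0$ we get, for large $R$,
\begin{equation}\label{eq:upper}
\lambda_{n+l}(R)\le\frac C{R^2}\int_{R/2<|x|<R}\rho\,dx+Ce^{-cR}.
\end{equation}
Thus $R^2\lambda_{n+l}(R)\to0$, and \eqref{eq:gap} forces $n+l\le m$. If $n+l=m$, we multiply \eqref{eq:upper} by $R$ and integrate. This gives the convergence of the integral in \eqref{eq:test} and the second inequality in \eqref{eq:tail}.

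\emph{Step 3: neighboring scales.}
From now on let $n<m$ and assume that the integral converges. Let $P_k$ project onto the Dirichlet eigenfunctions of $B_{2^k}$ with indices $n+1,\dots,m$. Put
\[
\veps_k=4^k\lambda_m(2^k)+e^{-\gamma2^k}.
\]
By \eqref{eq:Pi} we can choose $\gamma>0$ so that $4^k\|\Pi_j-\Pi_k\|^2\le C\veps_k$ for all $j\ge k$. Here and below $k$ is large. Monotonicity of $\lambda_m$ gives
\begin{equation}\label{eq:dyadic}
4^k\lambda_m(2^k)\le\frac83\int_{2^{k-1}}^{2^k}r\lambda_m(r)\,dr,
\end{equation}
so $\sum\veps_k<\infty$. Expanding in Dirichlet eigenfunctions and using \eqref{eq:gap}, we obtain
\begin{equation}\label{eq:coer}
\|(1-P_{k+1})f\|^2\le C4^k\big(q(f)_++\|\Pi_{k+1}f\|^2\big),\qquad f\in\calQ_{2^{k+1}} .
\end{equation}
A unit vector $f\in\ran P_k$ has $q(f)\le4^{-k}\veps_k$ and $\Pi_kf=0$. Hence
\begin{equation}\label{eq:step}
\|P_{k+1}-P_k\|\le C\sqrt{\veps_k}.
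\end{equation}
This does not yet show that $P_k$ converges, since $\sqrt{\veps_k}$ need not be summable. The next step shows that the errors made at different steps live at different length scales. It adapts Widman's hole filling trick \cite{Wid}.

\emph{Step 4: all scales.}
Fix a large $L$ and a unit vector $u\in\ran P_L$. Let $\|\cdot\|_k$ be the $L^2$ norm on $B_{2^k}$, and set
\[
y_k=\|u-P_ku\|_k=\min_{f\in\ran P_k}\|u-f\|_k,\qquad k\le L .
\]
Then $y_L=0$. We claim that there are $\vartheta<1$ and $C$, independent of $u$, $k$ and $L$, with
\begin{equation}\label{eq:excess}
y_k\le\vartheta\,y_{k+1}+C\sqrt{\veps_k},\qquad k<L .
\end{equation}

Let $w=u-P_{k+1}u$ and $\chi=\chi_{2^{k+1}}$. Let $z$ be the $L^2$ norm of $w$ on $D_k=B_{2^{k+1}}\setminus B_{2^k}$. The eigenvalue equations in $B_{2^L}$ and $B_{2^{k+1}}$ show that $|q(\varphi,w)|\le2\cdot4^{-k}\veps_k\|\varphi\|$ for $\varphi\in\calQ_{2^{k+1}}$. Since $\|w\|\le1$, formula \eqref{eq:IMS} gives
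\[
q(\chi w)\le4^{-k}(z^2+2\veps_k).
\]
Since $\chi=1$ on $B_{2^k}$, we also have
\[
\Pi_k\chi w=\Pi_kw=(\Pi_k-\Pi_L)u-(\Pi_k-\Pi_{k+1})P_{k+1}u,
\]
and so $4^k\|\Pi_{k+1}\chi w\|^2\le C\veps_k$.

We compare two approximations of $u$ from $\ran P_{k+1}$, namely $f'=P_{k+1}(u+\chi w)$ and $f''=P_{k+1}u$. On $B_{2^k}$ we have $u-f'=(1-P_{k+1})\chi w$. Thus \eqref{eq:coer} and the definition of $z$ give
\[
\|u-f'\|_k^2\le C_1(z^2+\veps_k),\qquad\|u-f''\|_k^2=y_{k+1}^2-z^2 .
\]
A weighted mean eliminates $z$. So one of the two functions, call it $f$, satisfies
\[
\|u-f\|_k^2\le\vartheta^2(y_{k+1}^2+\veps_k),\qquad\vartheta^2=\frac{C_1}{1+C_1}.
\]
Finally $y_k\le\|u-P_kf\|_k\le\|u-f\|_k+2\|P_{k+1}-P_k\|$. Together with \eqref{eq:step} this proves \eqref{eq:excess}.

\emph{Step 5: compactness.}
Iterating \eqref{eq:excess} gives $y_k\le C\sum_{j\ge k}\vartheta^{j-k}\sqrt{\veps_j}$. Since $P_ku$ vanishes on $D_k$, we have $\|u\|_{L^2(D_k)}\le y_{k+1}+\|P_{k+1}-P_k\|$. Young's inequality for sequences now yields
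\begin{equation}\label{eq:tight}
\int_{|x|>2^k}|u|^2dx\le C\sum_{j\ge k}\veps_j,
\end{equation}
uniformly in $L$ and in unit vectors $u\in\ran P_L$.

Choose orthonormal bases of $\ran P_L$. They are bounded in $\calQ$, and by \eqref{eq:tight} and local compactness they are precompact in $L^2$. Along a subsequence they converge weakly in $\calQ$ and strongly in $L^2$ to $m-n$ orthonormal functions $\psi_i$. Since $\lambda_m(2^L)\to0$, we get $q(\varphi,\psi_i)=0$ for all $\varphi\in\calQ$ of compact support. So $\psi_i\in\ker H$, which completes the proof of \eqref{eq:test}. The $\psi_i$ inherit \eqref{eq:tight}. Choosing $k$ with $2R\le2^k<4R$ and using \eqref{eq:dyadic} gives the first inequality in \eqref{eq:tail}.
\end{proof}

It remains to explain how \eqref{eq:gap} can be checked.

\begin{lemma}\label{lem:gap}
Suppose that there are $c,R_0>0$ such that for all $R>R_0$
\begin{equation}\label{eq:ext}
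q(u)\ge cR^{-2}\|u\|^2\qquad\text{if }u\in\calQ_R\text{ vanishes on }B_{R_0}.
\end{equation}
If for some $\delta>0$ the negative spectral subspace of $H-\delta\ind_{B_{2R_0}}$ has dimension at most $m$, then \eqref{eq:gap} holds. Condition \eqref{eq:ext} is satisfied if $V(x)\ge-\frac{(d-2)^2}{4|x|^2}$ for $|x|>R_0$.
\end{lemma}

\begin{proof}
Let $B=B_{2R_0}$. Take radial Lipschitz functions with $F_1^2+F_2^2=1$, $F_1=1$ on $B_{R_0}$ and $F_1=0$ outside $B$. By \eqref{eq:IMS}, \eqref{eq:ext} and semiboundedness,
\[
q(u)+C\|u\|_{L^2(B)}^2\ge cR^{-2}\|u\|^2,\qquad u\in\calQ_R .
\]
On a subspace of codimension at most $m$ we have $\delta\|u\|^2_{L^2(B)}\le q(u)$. So the min-max principle gives \eqref{eq:gap}.

The last claim is the improved Hardy inequality of Brezis and V\'azquez \cite{BV}. Put $f=r^{(d-2)/2}|u|$ with $r=|x|$. The diamagnetic inequality and an integration by parts give
\[
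q(u)\ge\int|\partial_rf|^2\,r\,dr\,d\theta\ge\frac{j_0^2}{R^2}\int f^2\,r\,dr\,d\theta=\frac{j_0^2}{R^2}\|u\|^2,
\]
where $j_0^2$ is the lowest Dirichlet eigenvalue of the unit disc.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:balls}]
By Lemma \ref{lem:PT}, the hypotheses of Lemma \ref{lem:gap} hold with $m=1$. Apply Theorem \ref{thm:balls} with $m=1$ and $n=0$.
\end{proof}

\section{Proof of the non-existence result}\label{sec:abs}

Let $V_0$ be an admissible tail. We pass to the cylinder by writing $u(x)=|x|^{-\kappa}f(t,\theta)$, and we set $w=|x|^2W$ and $Z_k=(k,k+1)\times\Sph$. Then $|x|^{-2}|u|^2dx=|f|^2dt\,d\theta$. For Lipschitz $u$ with compact support in $\{t\ge t_0\}$,
\begin{equation}\label{eq:cyl}
\int\big(|\nabla u|^2+V_0|u|^2\big)dx=\int\big(|\partial_tf|^2+|\nabla_\theta f|^2+(\kappa^2+a+w)|f|^2\big)dt\,d\theta .
\end{equation}
Definition \ref{def:tail} b) and polarization give, for Lipschitz $f_1,f_2$,
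\begin{equation}\label{eq:w}
\Big|\int_{Z_k}w\overline{f_1}f_2\Big|\le C\omega_k\|f_1\|_{H^1(Z_k)}\|f_2\|_{H^1(Z_k)} .
\end{equation}
In these coordinates $S_n=\int_{t_0}^n\big(2\nu+\nu^{-1}\int_\Sph w\phi^2d\theta\big)dt$.

\begin{lemma}\label{lem:sphere}
The functions $\nu$ and $\phi$ are $C^1$ and lie between two positive constants. There are $g,C>0$ such that for all $t$
\begin{gather}
\|\phi\|_{H^1(\Sph)}\le C,\qquad|\nu'|+\|\partial_t\phi\|_{H^1(\Sph)}\le C\|\partial_ta\|_\infty,\label{eq:pert}\\
\int_\Sph\phi^2|\nabla_\theta v|^2d\theta\ge g\int_\Sph\phi^2|v-\bar v|^2d\theta,\qquad\text{where }\bar v=\int_\Sph\phi^2v\,d\theta .\label{eq:poinc}
\end{gather}
\end{lemma}

\begin{proof}
Since $a$ is bounded, so are $\nu$ and $\|\phi\|_{H^1(\Sph)}$, and Harnack's inequality bounds $\phi$ from above and below. Poincar\'e's inequality on $\Sph$ then gives \eqref{eq:poinc}. By Jacobi's identity this says that $L=-\Delta_\Sph+\kappa^2+a(t,\cdot)$ has a gap of at least $g$ above $\nu^2$. First order perturbation theory gives $2\nu\nu'=\la\phi,(\partial_ta)\phi\ra$ and $\partial_t\phi=-(L-\nu^2)^{-1}(\partial_ta-2\nu\nu')\phi$, with the inverse taken on $\phi^\perp$. This proves \eqref{eq:pert}. By elliptic regularity, $t\mapsto\phi(t,\cdot)$ is $C^1$ with values in $W^{2,p}(\Sph)$ for every $p<\infty$, hence in $C^1(\Sph)$.
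\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abs}]
Let $\psi>0$ be a zero energy ground state. By Lemma \ref{lem:gsr} we can write
\[
\psi=|x|^{-\kappa}\phi\,e^{v}\qquad\text{with }v\in H^1_{loc}.
\]
Fix an integer $k>t_0$ such that $V\le V_0$ for $t\ge k$. For $n>k$ let $\chi(t)$ be the piecewise linear function which equals $1$ on $[k+1,n]$ and vanishes outside $[k,n+1]$. We estimate both sides of \eqref{eq:gsr} for
\[
\zeta=|x|^{-\kappa}\eta\,\phi,\qquad\eta=\chi\,\nu^{-1/2}.
\]
All constants below are independent of $n$.

For the left side we use \eqref{eq:cyl}, the eigenvalue equation for $\phi$, and $\int_\Sph\phi\,\partial_t\phi\,d\theta=0$. They give
\[
q(\zeta)\le\int\big(\eta'^2+\eta^2\|\partial_t\phi\|^2_{L^2(\Sph)}+\chi^2\nu\big)dt+\int w\,\eta^2\phi^2\,dt\,d\theta .
\]
The first two terms are bounded by \eqref{eq:pert}. The contributions of $Z_k$ and $Z_n$ to the last integral are bounded by \eqref{eq:w}. Hence
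\begin{equation}\label{eq:up}
q(\zeta)\le S_n-\int_{t_0}^n\nu\,dt+C .
\end{equation}

The right side of \eqref{eq:gsr} equals
\[
\int\phi^2\big((\eta'-\eta\,\partial_tv)^2+\eta^2|\nabla_\theta v|^2\big)dt\,d\theta .
\]
Put $p(t)=\int_\Sph\phi^2\partial_tv\,d\theta$ and $D(t)=\int_\Sph\phi^2|\nabla_\theta v|^2d\theta$. We apply $X^2\ge2\nu\eta X-\nu^2\eta^2$ to $X=\eta'-\eta\,\partial_tv$ and get
\[
q(\zeta)\ge\int\big(\nu(\eta^2)'-2\chi^2p-\chi^2\nu+\eta^2D\big)dt .
\]
Here $\int\nu(\eta^2)'dt=\int(\chi^2)'\ln\nu\,dt$ is bounded. The mean $\bar v(t)$ is locally absolutely continuous, with $\bar v'=p+2\int_\Sph\phi\,\partial_t\phi\,(v-\bar v)\,d\theta$. So \eqref{eq:poinc} yields
\[
2\chi^2|\bar v'-p|\le4\chi^2\|\partial_t\phi\|_{L^2(\Sph)}\sqrt{D/g}\le\eta^2D+\frac{4\nu}g\|\partial_t\phi\|^2_{L^2(\Sph)} .
\]
The last term is integrable. We may therefore replace $p$ by $\bar v'$ and integrate by parts:
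\begin{equation}\label{eq:low}
q(\zeta)\ge2\int(\chi^2)'\bar v\,dt-\int_{t_0}^n\nu\,dt-C .
\end{equation}

The part of the first integral over $[k,k+1]$ does not depend on $n$, and $(\chi^2)'=-2(n+1-t)$ on $[n,n+1]$. Let $d\pi=2(n+1-t)\phi^2dt\,d\theta$, which is a probability measure on $Z_n$. Then \eqref{eq:up} and \eqref{eq:low} say that $\int2v\,d\pi\ge-S_n-C$. By Jensen's inequality,
\[
e^{-S_n}\le C\int_{Z_n}\phi^2e^{2v}dt\,d\theta=C\int_{A_n}\frac{\psi^2}{|x|^2}\,dx\le Ce^{-2n}\int_{A_n}\psi^2dx .\qedhere
\]
\end{proof}

\begin{remark}
The proof uses $V\le V_0$ only in the averaged form $\int_\Sph(V-V_0)\phi^2d\theta\le0$ for almost all large $t$.
\end{remark}

\section{Proof of the existence result}\label{sec:ex}

We first derive a Hardy inequality at infinity whose constant matches \eqref{eq:Mn} on each shell, up to summable errors.

\begin{lemma}\label{lem:hardy}
Let $V\ge V_0$ near infinity. There are $k\in\N$ and numbers $\mu_j$, $j\ge k$, lying between two positive constants, such that
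\begin{equation}\label{eq:hardy}
q(u)\ge\sum_{j\ge k}\mu_j^2\int_{A_j}\frac{|u|^2}{|x|^2}\,dx,\qquad u\in C_0^\infty(\{|x|>e^k\}),
\end{equation}
and $2\sum_{j=k}^{n-1}\mu_j\ge S_n-C$ for all $n>k$.
\end{lemma}

\begin{proof}
Let $a_j,\nu_j,\phi_j$ be the values of $a,\nu,\phi$ at $t=j$. Put
\[
\veps_j=\omega_j+\Big(\int_j^{j+1}\|\partial_ta\|_\infty^2dt\Big)^{1/2},\qquad
Y_j=a-a_j+w,\qquad p_j=\int_{Z_j}Y_j\phi_j^2 .
\]
Then $\sum\veps_j^2<\infty$. The bound \eqref{eq:w} holds for $Y_j$ with $\veps_j$ in place of $\omega_j$. In particular $|p_j|\le C\veps_j$.

Write a smooth function on $\overline{Z_j}$ as $f=z\phi_j+b$, where $z\in\mathbb C$ and $b\perp\phi_j$ in $L^2(Z_j)$. The Neumann form $\int_{Z_j}(|\nabla f|^2+(\kappa^2+a_j-\nu_j^2)|f|^2)$ has ground state $\phi_j$, ground state energy zero, and a gap of at least $\min\{g,\pi^2\}$. Since $a_j$ is uniformly bounded, this form is at least $c\|b\|_{H^1}^2$. Therefore, for large $j$,
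\begin{align*}
\int_{Z_j}\big(|\nabla f|^2&+(\kappa^2+a+w-\nu_j^2)|f|^2\big)\\
&\ge c\|b\|_{H^1}^2+p_j|z|^2-C\veps_j\big(|z|\,\|b\|_{H^1}+\|b\|_{H^1}^2\big)\\
&\ge(p_j-C_0\veps_j^2)\|f\|^2_{L^2(Z_j)} .
\end{align*}
Summing over $j$ and using \eqref{eq:cyl} gives \eqref{eq:hardy} with $\mu_j=(\nu_j^2+p_j-C_0\veps_j^2)^{1/2}$ and $k$ large. Note that $2\mu_j=2\nu_j+p_j/\nu_j+O(\veps_j^2)$.

On the other hand, $\phi_j$ is a trial function for $\nu(t)^2$. Thus
\[
2\nu(t)\le\nu_j+\frac{\nu(t)^2}{\nu_j}\le2\nu_j+\frac1{\nu_j}\int_\Sph(a-a_j)\phi_j^2\,d\theta .
\]
By \eqref{eq:pert} we have $\|\nu^{-1/2}\phi-\nu_j^{-1/2}\phi_j\|_{H^1(Z_j)}\le C\veps_j$. So \eqref{eq:w} gives
\[
\int_{Z_j}\frac{w\phi^2}\nu\le\frac1{\nu_j}\int_{Z_j}w\phi_j^2+C\veps_j^2 .
\]
Altogether $S_{j+1}-S_j\le2\nu_j+p_j/\nu_j+C\veps_j^2\le2\mu_j+C\veps_j^2$. Summation proves the last claim.
\end{proof}

Hardy inequalities at infinity were combined with Agmon weights at the threshold in \cite{BBV}. We need a version which loses nothing in the decay rate.

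\begin{lemma}\label{lem:agmon}
Let $V$ satisfy Assumption \ref{ass} and be critical. Assume \eqref{eq:hardy} with numbers $\mu_j$ lying between two positive constants, and put $\widetilde M_n=\exp\big(2n-2\sum_{j=k}^{n-1}\mu_j\big)$. If $\sum\widetilde M_n<\infty$, then $H$ has a zero energy ground state $\psi$, and $\int_{A_n}|\psi|^2dx\le C\widetilde M_n$.
\end{lemma}

\begin{proof}
Let $B=B_{e^l}$, where the integer $l\ge k+2$ is so large that $B$ contains the ball of Definition \ref{def:crit}. For $R>e^l$ let
\[
\delta_R=\inf\big\{q(u):u\in\calQ_R,\ \|u\|_{L^2(B)}=1\big\}.
\]
Criticality means that $\delta_R\downarrow0$ as $R\to\infty$. By \eqref{eq:strict} the form $q$ is coercive on $\calQ_R$. So there is a minimizer $u_R$, and $q(\varphi,u_R)=\delta_R\int_B\overline\varphi u_R\,dx$ for all $\varphi\in\calQ_R$.

Let $\mu(t)=\mu_j$ on $[j,j+1)$ and $\Phi(t)=\int_k^t\mu$. Let $\xi$ be a Lipschitz function which vanishes for $t\le k+1$ and equals $1$ for $t\ge k+2$. For $n\ge l$ we use the weight
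\[
F=\xi(t)\,e^{\Phi(\min\{t,n\})}.
\]
On $B$ both $F$ and $\nabla F$ are bounded independently of $n$. Moreover $|\nabla F|=\mu F/|x|$ for $l<t<n$, and $\nabla F=0$ for $t>n$. By density \eqref{eq:hardy} applies to $Fu_R$. Together with \eqref{eq:IMS} it gives, for large $R$,
\[
\int\frac{\mu^2F^2}{|x|^2}|u_R|^2dx\le q(Fu_R)\le C+\int_{e^l<|x|<e^n}\frac{\mu^2F^2}{|x|^2}|u_R|^2dx .
\]
We cancel the last integral and keep only the shell $A_n$ on the left. The result is
\begin{equation}\label{eq:shell}
\int_{A_n}|u_R|^2dx\le Ce^{2n-2\Phi(n)}=C\widetilde M_n,
\end{equation}
uniformly in $R$ and $n\ge l$.

Thus $u_R$ is bounded in $L^2$, and hence in $\calQ$. Let $\psi$ be a weak limit point as $R\to\infty$. By Rellich's theorem $\|\psi\|_{L^2(B)}=1$ and $\psi$ satisfies \eqref{eq:shell}. By weak lower semicontinuity $q(\psi)=0$. Since $H\ge0$, this means $H\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
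Lemma \ref{lem:hardy} gives \eqref{eq:hardy} with $\widetilde M_n\le CM_n$. Now apply Lemma \ref{lem:agmon}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Lp}]
By Sobolev's inequality $V$ satisfies Assumption \ref{ass}. Let $d\ge5$ and fix $1<\mu<\kappa$. Outside a large ball the $L^{d/2}$ norm of $V$ is small, so the inequalities of Sobolev and Hardy give \eqref{eq:hardy} with $\mu_j=\mu$. Then Lemma \ref{lem:agmon} applies.

For $d=3,4$ take $a=0$ and $W=V$, so that $\nu=\kappa$ and $\phi^2=1/|\Sph|$. Sobolev's inequality on a shell and scaling allow the choice $\omega_k=C\|V\|_{L^{d/2}(A_k)}$. This sequence lies in $\ell^{d/2}\subset\ell^2$, so $V$ is an admissible tail. Also $\int_{A_k}|V||x|^{2-d}dx\le C\omega_k\to0$. If $d=3$, then $\ln M_n=n+o(n)$ and the series diverges. If $d=4$, then $\nu=1$ and $|\Sph|=2\pi^2$, and $M_n$ is comparable to the part of the integral \eqref{eq:four} over $e^n<r<e^{n+1}$. Theorems \ref{thm:abs} and \ref{thm:ex} finish the proof.
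\end{proof}

\appendix
\section{Two examples at the edge of the hypotheses}

In both examples we choose a smooth positive function $\psi\notin L^2$ for which $V=\Delta\psi/\psi$ is bounded and tends to zero at infinity. By \eqref{eq:Jacobi}, $q(u)=\int\psi^2|\nabla(u/\psi)|^2dx$ on a form core. Hence $\sigma(H)=[0,\infty)$. Any element of $\ker H$ must be a multiple of $\psi$, so zero is not an eigenvalue.

\begin{example}[The first eigenvalue alone is not enough]\label{ex:traps}
Let $\psi=\exp(-\sqrt r\,(1+\sin\ln r))$ for $r=|x|\ge1$. Then $V=O(1/r)$. The function $\psi$ is not in $L^2$, since it is bounded below on shells of unit width around the radii where $\sin\ln r=-1$. For large $R$ the interval $[R/1000,R-1]$ contains a radius $r_*$ with $\sin\ln r_*=1$. Cutting $\psi$ off between $r_*$ and $r_*+1$ gives
\[
\lambda_1(R)\le Ce^{-c\sqrt R}.
\]
So the energies of balls converge faster than any power, although there is no ground state. Some information on the gap, as in \eqref{eq:series} or \eqref{eq:gap}, is therefore needed.
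\end{example}

\begin{example}[Square summability is sharp]\label{ex:sharp}
Let $d=4$, $t=\ln r$ and $b(t)=2t^{-1/2}\sin t$. For $t\ge1$ let $\psi=r^{-2}\exp\big(\int_1^tb\big)$. The integral in the exponent is bounded, so $\psi$ is comparable to $r^{-2}$ and is not in $L^2(\R^4)$. Since $q(\chi_R\psi)=O(R^{-2})$, the potential is critical. A computation gives
\[
r^2V=b^2-2b+b',\qquad\frac1{2\pi^2}\int_{1<|x|<r}\frac{V}{|x|^2}\,dx=2\ln t+O(1).
\]
Thus the integral \eqref{eq:four} converges, although zero is not an eigenvalue. Here one can take $\omega_k=O(k^{-1/2})$, which lies in $\ell^p$ for every $p>2$.
\end{example}

\end{document}
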